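\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\bN}{\mathbf N}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\fe}{\mathfrak e}
\newcommand{\di}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Unsteady interaction of a viscous fluid with a wrinkling shell:
tension field theory as the limit of the full von Karman equations}
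\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the linearized 3D Navier--Stokes equations coupled with a full von Karman shallow shell whose bending stiffness $h^2$ tends to zero. A thin shell is expected to wrinkle rather than carry compression, and so to obey tension field theory. For the deterministic equations this is false. Our main result shows that it becomes true under a random load of correlation length $h$, even if the power of this load tends slowly to zero. For large loads and data, and on every time interval, displacements and stresses converge strongly, in probability, to the solution set of a deterministic system in which the fluid interacts with the relaxed F\"oppl membrane. In particular this system has global weak solutions. If inertia vanishes in the limit, its solution is unique. Our second result states that under a stationary load the time-averaged energy of the shell approaches its global minimum in a time independent of $h$. No mechanical damping is assumed.
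\end{abstract}

\section{Introduction}

This paper deals with a thin elastic shell which closes a container filled with a viscous incompressible fluid. The model is that of Chueshov and Ryzhkova \cite{CR}. It couples the linearized Navier--Stokes equations with the full von Karman equations for the transversal and in-plane displacements. They proved well-posedness in the presence of rotational inertia. For a damped shell with a transversal load and a bounded set of equilibria, they also constructed a compact global attractor. These results concern a fixed bending stiffness, and the compactness behind them disappears as the shell becomes thin. We determine the motion in that limit.

The expected answer is \emph{tension field theory}, which postulates that compression is removed by infinitely fine wrinkles; see \cite{Pip,Ste}. In statics this is a theorem about minimizers. Conti, Maggi and M\"uller \cite{CMM} derived the relaxed F\"oppl membrane energy by $\Gamma$-convergence; for its formulation in stresses see \cite{Bol}. The dynamics of wrinkles on a viscous fluid has been studied by experiment, computation and formal asymptotics \cite{HS,KGV,Dra}.

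Rigorous work on dynamics has addressed other regimes. The plate limit in \cite{AMM} retains bending. Convergence of singularly perturbed gradient flows to the flow of the limit energy is proved in \cite{SS,BBMN} for well-prepared data. The hydrodynamic limits in \cite{FS,DNV} concern scalar lattice models and rest on Gibbs measures. We know of no earlier derivation of time-dependent tension field theory from von Karman dynamics, with or without a fluid.

Let $\cO\subset\R^3$ be a smooth bounded domain with $\partial\cO=\Om\cup S$. Here $\Om\subset\{x_3=0\}$ is a smooth planar domain on which the outer normal is $(0;0;1)$, and $S=\partial\cO\setminus\Om$. The fluid velocity $v$, the pressure $p$ and the shell displacement $u=(\bar u;w)$, $\bar u=(u^1;u^2)$, satisfy
\begin{equation}\label{fluid}
\kappa v_t-\nu\Delta v+\nabla p=G_f,\quad \di v=0\ \text{ in }\cO,\qquad
v|_S=0,\quad v|_\Om=u_t .
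\end{equation}
With $e(\cdot)$ denoting the symmetric gradient, the strain and the stress of the shell are
\begin{equation}\label{hooke}
\eps(u)=e(\bar u)+wK+\tfrac12\nabla w\otimes\nabla w,\qquad N=\cC\eps(u).
\end{equation}
The initial curvature $K$ is a smooth symmetric matrix field on $\overline\Om$, and $\cC$ is a constant, symmetric, positive definite elasticity tensor. The shell is clamped and obeys
\begin{equation}\label{shell}
\kappa u_{tt}+\begin{pmatrix}-\di N\\ h^2\Delta^2w+K:N-\di(N\nabla w)\end{pmatrix}
=G_{sh}-T_f(v)+\dot B_h ,
\end{equation}
where $T_f(v)=(2\nu e(v)-pI)(0;0;1)$. The parameter $\kappa\in(0,1]$ measures inertia. For $\kappa=h=1$ and $B_h=0$ this is the system of \cite{CR} without rotational inertia and mechanical damping.

The last term in \eqref{shell} is a random load:
\begin{equation}\label{noise}
B_h=\sqrt\delta\,h\,(1+h^2A)^{-1}\mathsf W .
\end{equation}
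Here $A=-\Delta$ with Dirichlet conditions and $\mathsf W$ is a cylindrical Wiener process in $L_2(\Om)^3$. This load has correlation length $h$, and the power it supplies is $O(\delta/\kappa)$.

The \emph{tension field system} consists of \eqref{fluid} and \eqref{shell} with $h=0$, $B_h=0$, and with Hooke's law replaced by
\begin{equation}\label{tf}
N=\cC\big(\eps(u)+M\big),\qquad N\ge0,\quad M\ge0,\quad N:M=0 .
\end{equation}
The matrix $M$ is the strain stored in wrinkles. Equivalently, $N$ is the derivative of the relaxed energy density $\min_{M\ge0}\frac12\cC(\eps+M):(\eps+M)$.

\begin{remark}\label{re:false}
Without noise, \eqref{tf} does not describe the limit. Take $K=0$, $G_f=0$ and $G_{sh}=(\bar g;0)$ with $0\ne\bar g\in L_2(\Om)^2$. Let $\bar u\in H^1_0(\Om)^2$ solve $-\di\cC e(\bar u)=\bar g$. Then $v=0$, $u=(\bar u;0)$ is a stationary solution for $\delta=0$ and every $h$. Its stress is nonzero and has zero mean, so $N\ge0$ fails.
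\end{remark}

Our main goal is to show that a weak noise removes every obstruction of this kind (Theorem~\ref{th:main}). The intensity $\delta$ may be any fixed number in $(0,\kappa]$, and it may also tend to zero slowly. As a consequence we show that a thin shell is not trapped by non-minimizing equilibria (Theorem~\ref{th:long}).

The main difficulty is to prove $N\ge0$. No Gibbs measure is available, and the nonlinear terms could in principle act as a feedback which holds unstable modes in check. We argue as follows.
\begin{itemize}
\item On the scale $h$ the shell is close to an equilibrium at most points and times, as in the extended dissipative systems of \cite{GS}.
\item Correlating the velocity with the noise, in the spirit of Novikov's formula \cite{Nov}, produces a linear response of this equilibrium. Bessel's inequality bounds the response by the viscous dissipation.
\item A compressed equilibrium has no such response (Proposition~\ref{pr:det}). Its coefficients are bounded only on average. We handle this by discarding a small fraction of the unstable directions, with a subdivision of Birman--Solomyak type \cite{BS}.
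\end{itemize}
Strong convergence of stresses then follows from compensated compactness and the multiplier $(2\bar u;w)$, which is used for stationary solutions in \cite[Section 4]{CR}.

Some questions remain open. We do not prove uniqueness for the tension field system with inertia. The admissible rate of decay of $\delta$ is not explicit, and our proof needs noise in all three components of \eqref{shell}.

Section~\ref{s:pre} fixes notation and Section~\ref{s:main} states the main result. Section~\ref{s:det} treats local equilibria, and Section~\ref{s:proof} contains the proof of the main result. Long-time dynamics is considered in Section~\ref{s:long}.

\section{Preliminaries}\label{s:pre}

\subsection{Spaces and notations}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for $L_2$ norms and products, $\odot$ for the symmetrized tensor product, and $b=(\bar b;b^3)$ for vectors in $\R^3$. Functions on $\Om$ are extended by zero. Let
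\begin{align*}
V&=\{v\in H^1(\cO)^3:\ \di v=0,\ v|_S=0\},\\
Y&=\{b\in H^{1/2}(\R^2)^3:\ \operatorname{supp}b\subset\overline\Om,\ \textstyle\int b^3=0\},\\
W&=Y\cap\big(H^1_0(\Om)\times H^1_0(\Om)\times H^2_0(\Om)\big).
\end{align*}
The trace $\gamma v=v|_\Om$ is bounded from $V$ to $Y$. We set
\[
a(v,\psi)=2\nu\int e(v):e(\psi),\qquad m(v,\psi)=(v,\psi)_\cO+(\gamma v,\gamma\psi)_\Om .
\]
By Korn's inequality $a$ is an equivalent inner product on $V$. Let $H$ be the completion of $V$ with respect to $m$. The embedding $V\subset H$ is compact. Throughout, $G_f$ and $G_{sh}$ are deterministic and belong to $L_\infty(\R_+;L_2)$, and $\langle G,\psi\rangle=(G_f,\psi)_\cO+(G_{sh},\gamma\psi)_\Om$.

With $|N|_*^2=N:\cC^{-1}N$, the elastic energy, its derivative and the total energy are
\begin{gather*}
\Pi_h(u)=\frac12\int_\Om\big(|N|_*^2+h^2|\Delta w|^2\big),\qquad
\cE_h=\frac\kappa2m(v,v)+\Pi_h(u),\\
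\Pi_h'(u)[b]=\int_\Om N:\big(e(\bar b)+b^3K+\nabla w\otimes\nabla b^3\big)+h^2\Delta w\,\Delta b^3 .
\end{gather*}

We call $(u,\Sigma)$ an \emph{admissible pair} if $u\in Y$, $w\in H^1_0(\Om)$, $\Sigma\in L_2(\Om)$ is a symmetric matrix field, and $\eps(u)\le\Sigma$ as distributions on $\R^2$. The following bound is of the kind used in \cite{CMM}.

\begin{lemma}\label{le:coer}
Every admissible pair satisfies $\|\nabla w\|^2+\|u\|\le C(1+\|\Sigma\|)$.
\end{lemma}
\begin{proof}
The nonnegative distribution $M=\Sigma-\eps(u)$ is a measure with compact support. Testing it with the identity matrix gives
\[
\tr M(\R^2)+\tfrac12\|\nabla w\|^2=\int(\tr\Sigma-w\tr K).
\]
Hence $\|\nabla w\|^2$ and the total variations of $M$ and $e(\bar u)$ are at most $C(1+\|\Sigma\|)$. In the plane the total variation of $e(\bar u)$ controls $\|\bar u\|$, see \cite{TS}.
\end{proof}

\subsection{Stokes problem}

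We use three standard facts; see \cite[Section 2.2]{CR} and \cite[Chapters III, IV]{Gal}.
\begin{itemize}
\item[(S1)] The solution $Lb$ of the homogeneous stationary Stokes equations with trace $b$ defines a bounded map $L:Y\to V$, and $a(v,Lb)=a(L\gamma v,Lb)$ for $v\in V$. We norm $Y$ by $|b|_Y^2=a(Lb,Lb)$.
\item[(S2)] For $X\in C_0^\infty(\R^2)^3$, the Stokes extension $U$ to the lower half-space satisfies $\|\nabla U\|\le C\|X\|_{H^{1/2}}$. Moreover $a(U,\psi)=(\Lambda X,\gamma\psi)$ for solenoidal $\psi\in H^1$, where $\Lambda$ is a matrix Fourier multiplier homogeneous of degree one.
\item[(S3)] If $D$ is a box and $g\in L_2(D)$ has zero mean, then $g=\di\Psi$ with $\Psi\in H^1_0(D)^3$ and $\|\nabla\Psi\|\le C\|g\|$. The constant is invariant under dilations of $D$.
\end{itemize}

\section{Membrane Limit Theorem}\label{s:main}

Let $q_h=\E\|B_h(1)\|^2$. The eigenvalues of $A$ satisfy $\lambda_k\ge ck$, so
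\begin{equation}\label{Bsmall}
q_h\le C\delta,\qquad \E\|B_h(t)\|_{H^{-1/4}}^2\le C\delta h^{1/2}t .
\end{equation}

\begin{definition}\label{de:weak}
Let $(v_0;u_0)\in H\times W$. A \emph{weak solution} of \eqref{fluid}--\eqref{noise} consists of a probability space with a filtration $(\mathcal F_t)$, an $(\mathcal F_t)$-Wiener process $\mathsf W$, and an adapted process $(v;u)$, weakly continuous in $H\times W$, such that:
\begin{itemize}
\item $u=u_0+\int_0^t\gamma v$, and $\sup_{[0,T]}\cE_h+\int_0^Ta(v,v)$ has finite expectation for every $T$;
\item almost surely, for all $t\ge0$ and all $\psi\in V$ with $b=\gamma\psi\in W$,
\begin{equation}\label{weak}
\kappa m(v(t)-v_0,\psi)+\int_0^t\big[a(v,\psi)+\Pi_h'(u)[b]-\langle G,\psi\rangle\big]=(B_h(t),b);
\end{equation}
\item almost surely, for almost all $t$,
\begin{equation}\label{energy}
\cE_h(t)+\int_0^ta(v,v)\le\cE_h(0)+\int_0^t\langle G,v\rangle+\int_0^t(\gamma v,dB_h)+\frac{q_ht}{2\kappa}.
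\end{equation}
\end{itemize}
\end{definition}

\begin{proposition}\label{pr:ex}
Weak solutions exist. If $h\le1$, $\delta\le\kappa\le1$ and $\cE_h(0)\le E_0$, each of them satisfies
\begin{equation}\label{apriori}
\E\Big[\sup_{[0,T]}\big(\cE_h+\|\nabla w\|^2\big)+\int_0^Ta(v,v)\,dt\Big]\le C(1+T),
\end{equation}
with $C$ independent of $h,\delta,\kappa$ and $T$.
\end{proposition}
\begin{proof}
The martingale in \eqref{energy} has quadratic variation at most $C\delta h^2\int a(v,v)$. So \eqref{apriori} follows from the Burkholder--Davis--Gundy inequality and Lemma~\ref{le:coer}.

For existence we use the compactness method of \cite{FG} with $h$ fixed. Take a basis of $\widetilde V=\{\psi\in V:\gamma\psi\in W\}$ which is orthogonal in both $H$ and $\widetilde V$. Solve \eqref{weak} in the span of its first $n$ elements, with $u_n=u_0+\int_0^t\gamma v_n$. It\^o's formula gives \eqref{energy}, hence global solvability and \eqref{apriori}. On bounded time intervals $u_n$ is then bounded in probability in $L_\infty(W)$, and $v_n$ in $L_\infty(H)\cap L_2(V)\cap C^{1/4}(\widetilde V')$.

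After passing to a subsequence and changing the probability space, we have almost surely $v_n\to v$ in $L_2(H)$, $w_n\to w$ in $C(W^{1,4})$, and weak convergence in the spaces above. The stresses converge weakly in $L_2$, so $\Pi_h'(u_n)[b]$ passes to the limit. The stochastic integrals converge in probability, and \eqref{energy} follows by lower semicontinuity.
\end{proof}

We do not need uniqueness of these solutions. To define the limit problem, fix $T>0$ and $\kappa\in[0,1]$, and put $\eta(t)=T-t$. Double integrals are taken over $(0,T)\times\Om$. For $\psi\in H^1(0,T;V)$ with $\psi(T)=0$ let
\[
F(\psi)=\kappa m(v_0,\psi(0))+\int_0^T\big[\kappa m(v,\psi_t)-a(v,\psi)+\langle G,\psi\rangle\big]dt,
\qquad F[b]=F(Lb).
\]

\begin{definition}\label{de:tf}
A \emph{tension field solution} on $[0,T]$ is a triple $(v;u;N)$ with $v\in L_2(0,T;V)$, $\kappa v\in L_\infty(0,T;H)$, $u=u_0+\int_0^t\gamma v$, $w\in L_\infty(0,T;H^1_0)$ and $N\in L_\infty(0,T;L_2)$, such that:
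\begin{itemize}
\item[(a)] for every $\psi$ as above whose trace $b$ lies in $H^1(0,T;H^3)$ and vanishes outside a compact subset of $\Om$,
\[
\iint N:\big(e(\bar b)+b^3K+\nabla w\otimes\nabla b^3\big)=F(\psi);
\]
\item[(b)] $N\ge0$, and $M:=\cC^{-1}N-\eps(u)\ge0$ as a distribution on $(0,T)\times\R^2$;
\item[(c)] $\displaystyle F[\eta(\bar u;0)]+\iint\eta N:\big(wK+\tfrac12\nabla w\otimes\nabla w\big)=\iint\eta|N|_*^2$.
\end{itemize}
\end{definition}

\begin{remark}
If $\bar u\in L_2(0,T;H^1_0)$, then $F[\eta(\bar u;0)]=\iint\eta N:e(\bar u)$, and (c) says exactly that $N:M=0$. In general $M$ is a measure, and (c) is this relation integrated by parts. By Lemma~\ref{le:pair} below, (c) implies that \eqref{tf} holds almost everywhere for the absolutely continuous parts of $\eps(u)$ and $M$.
\end{remark}

\begin{theorem}\label{th:main}
There is a function $\delta_*(h)>0$, depending only on $\cO,\Om,\nu,\cC,K$ and tending to zero as $h\to0$, with the following property. Let $h\to0$ along a sequence, and let
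\[
\delta_*(h)\le\delta_h\le\kappa_h\le1,\qquad \kappa_h\to\kappa\in[0,1].
\]
Assume that the initial data satisfy $\cE_h(0)\le E_0$ and $u_0^h\to u_0$ in $Y$. If $\kappa>0$, assume also that $v_0^h\rightharpoonup v_0$ in $H$. Let $(v_h;u_h)$ be any weak solutions with parameters $h,\delta_h,\kappa_h$, and let $N_h$ be their stresses. Then for every $T>0$ the following hold.
\begin{itemize}
\item The set $\cS$ of tension field solutions with data $(v_0;u_0)$ is nonempty, and
\begin{multline}\label{conv}
\inf_{(v;u;N)\in\cS}\Big\{\kappa\|v_h-v\|_{L_2(0,T;H)}+\|u_h-u\|_{C([0,T];L_2)}
+\|N_h-N\|_{L_2(0,T;L_2)}\Big\}\\+h\|\Delta w_h\|_{L_2(0,T;L_2)}\longrightarrow0\quad\text{in probability.}
\end{multline}
\item If $\delta_h/\kappa_h\to0$, the same is true for the subset of $\cS$ on which
\begin{equation}\label{energy0}
\frac\kappa2m(v(t),v(t))+\frac12\int_\Om|N(t)|_*^2+\int_0^ta(v,v)\le E_0+\int_0^t\langle G,v\rangle
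\quad\text{for a.e. }t.
\end{equation}
\item If $\kappa=0$, then $\cS$ consists of a single element.
\end{itemize}
\end{theorem}

The initial data need no preparation. For instance, $u_0^h$ may be any fixed element of $W$, however strongly compressed.

\section{Local equilibria}\label{s:det}

This section is deterministic, and lengths are measured in units of $h$. Let $Q_r=(-r,r)^2$, $Q=Q_{4R}$ and $D=Q\times(-4R,0)$. Here $a$ is taken over $D$, and $\gamma$ is the trace on $Q$. Fix $0\le\vartheta\in C_0^\infty(Q_{1/2})$ with $\int\vartheta=1$, and put $\vartheta_R=R^{-2}\vartheta(\cdot/R)$.

A \emph{local equilibrium} is a pair $(N,w)\in L_2(Q)\times H^2(Q)$ such that
\[
N=\cC\big(e(\bar u)+\tfrac12\nabla w\otimes\nabla w\big)\ \text{ for some }\bar u\in H^1(Q)^2,
\]
and both $\di N$ and $\Delta^2w-\di(N\nabla w)$ are constant. Such a pair is smooth in $Q$. Indeed, $\nabla w\in L_p$ for all $p<\infty$, so interior estimates give successively $N\in L_p$, $w\in W^{3,p}$, $N\in W^{1,p}$, and so on. On a disc $B_{2\rho}$ this bounds $N$, $\nabla w$ and each of their derivatives in terms of $\rho$ and of
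\begin{equation}\label{loc}
\int_{B_{3\rho}}\big(|N|^2+|\nabla w|^2+|\nabla^2w|^2\big).
\end{equation}
(The two constants are bounded by testing with a fixed function.)

Put $\ell(z)=e(\bar z)+\nabla w\odot\nabla z^3$. The second variation of the energy is
\begin{equation}\label{hess}
\cH(z,b)=\int_Q\cC\ell(z):\ell(b)+N\nabla z^3\cdot\nabla b^3+\Delta z^3\Delta b^3=(z,\cH b).
\end{equation}
A \emph{test field} is a solenoidal $\psi\in H^1(D)^3$ which vanishes on $\partial D\setminus Q$ and whose trace $b$ lies in $C_0^\infty(Q)^3$ and has zero mean. By (S3) every such $b$ is the trace of a test field, with $\|\nabla\psi\|$ controlled by $\|b\|_{H^{1/2}}$ when the support of $b$ is fixed. A solenoidal $U\in H^1(D)^3$ with trace $z$ \emph{solves} $P(s,f)$ if
\begin{equation}\label{P}
\kappa s^2(z,b)+s\,a(U,\psi)+(z,\cH b)=(f,b)\quad\text{for all test fields.}
\end{equation}
If $f\in L_2$, this implies $\cH z\in H^{-1/2}_{loc}$. The third component gives $z^3\in H^{5/2}_{loc}$, and then the first two give $\bar z\in H^{3/2}_{loc}$. Hence \eqref{P} extends to compactly supported traces $b\in H^1\times H^1\times H^2$ of zero mean.

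We norm $H^2_0(Q)^3$ by $\|(1-\Delta)f\|$ and write
\[
[y]^2=\int_0^\infty\|\nabla y(t)\|_D^2\,(2+t)^{-3}dt .
\]
A \emph{response of size} $M_0$ is a bounded linear map $f\mapsto y_f$ from $H^2_0(Q)^3$ to $L_2(\R_+,(2+t)^{-3}dt;H^1(D)^3)$ with two properties. First, $\sum_i[y_{f_i}]^2\le M_0R^2$ for an orthonormal basis $(f_i)$. Second, for every $f$ and every $s>0$,
\begin{equation}\label{Us}
U_s=(1+s^{-1})\int_0^\infty e^{-st}y_f(t)\,dt\quad\text{solves }P(s,f).
\end{equation}

\begin{proposition}\label{pr:det}
For all $M_0,\theta>0$ there is $R=R(M_0,\theta)$ with the following property. Let $\kappa\in[0,1]$, and let $(N,w)$ be a local equilibrium which has a response of size $M_0$ and satisfies
\[
\int_Q\big(|N|^2+|\nabla w|^2+|\nabla^2w|^2\big)\le M_0R^2 .
\]
Then $\int\vartheta_RN\ge-\theta I$.
\end{proposition}

\begin{proof}
Suppose that $\int\vartheta_RN\tau\cdot\tau<-\theta$ for a unit vector $\tau$. We construct a load $f$ for which $s\mapsto(f,\gamma U_s)$ starts at a negative value, is almost nonincreasing, and yet becomes small. Constants $c,C$ depend only on $M_0,\theta,\cC,\nu$. Constants $C_J$ depend also on an integer $J$. The number $R$ is chosen last.

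\smallskip\noindent
\emph{Step 1. Unstable directions.}
Choose $\zeta\in C_0^\infty(B_1)$, oscillating in the direction $\tau$, so that $Z=\int\nabla\zeta\otimes\nabla\zeta$ is close to $\tau\otimes\tau$. Since $|\int\vartheta_RN|\le C$, we can arrange $\int\vartheta_RN:Z\le-\theta/2$, with $\zeta$ depending only on $M_0,\theta$ up to a rotation.

Let $\phi$ be a radial mollifier supported in $B_1$. For $1\le\rho\ll R$ and $y\in Q_{R/2}$ put
\[
w_1=w*\phi_\rho,\quad w_2=w-w_1,\quad \zeta_y=\zeta\Big(\frac{\cdot-y}\rho\Big),\quad
X_y=(-\zeta_y\nabla w_1-w_2\nabla\zeta_y;\ \zeta_y).
\]
Then $\ell(X_y)=-\zeta_y\nabla^2w_1-w_2\nabla^2\zeta_y$. Integration in $y$ gives
\begin{gather*}
\int\vartheta_R(y)\,\cH(X_y,X_y)\,dy\le-\frac\theta2+C\Big(\beta_\rho+\rho^{-2}+\frac\rho R\Big),\\
\beta_\rho=R^{-2}\int_{Q_R}\big(\rho^2|\nabla^2w_1|^2+\rho^{-2}w_2^2\big).
\end{gather*}
Extend $w$ from $Q_{2R}$ to $\R^2$ with $\|\nabla w\|^2\le CR^2$. We have
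\[
\rho^2|k|^4|\hat\phi(\rho k)|^2+\rho^{-2}|1-\hat\phi(\rho k)|^2\le C|k|^2\min\big(|\rho k|^2,|\rho k|^{-2}\big).
\]
By Plancherel's theorem the sum of $\beta_\rho$ over dyadic $\rho$ is therefore at most $C$. Hence, for large $R$, some dyadic $\rho\le C$ makes the average of $\cH(X_y,X_y)$ at most $-\theta/4$.

The negative part of $\cH(X_y,X_y)$ is at most $C\|N\|_{B_\rho(y)}$, which is bounded in mean square over $y$. By the Cauchy--Schwarz inequality, $\cH(X_y,X_y)\le-\theta/8$ on a set of area at least $cR^2$. By Chebyshev's inequality the integral \eqref{loc}, centred at $y$, is at most $C$ on half of this set. A maximal $2\rho$-separated subset of that half gives smooth fields $X_1,\dots,X_n$ with disjoint supports in $Q_R$ and
\[
n\ge cR^2,\qquad \cH(X_i,X_i)\le-\theta/8,\qquad \|X_i\|_{H^3}+\|\cH X_i\|_{H^2}\le C .
\]

\noindent
\emph{Step 2. Choice of the load.}
For $j=1,2,3$ let $\chi_j$ be dilates by $R$ of fixed smooth cutoffs, equal to $1$ on $[-jR,jR]^3$ and supported in $(-(j+1)R,(j+1)R)^3$. Put $\omega=\chi_3^2$.

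For $\alpha\in\R^n$ let $X=\sum\alpha_iX_i$, and let $U_*$ be its extension from (S2). It solves $P(s_0,f_*)$ with
\[
f_*=\kappa s_0^2X+s_0\Lambda X+\cH X .
\]
Fix $s_0=c>0$ so small that
\begin{equation}\label{neg}
(f_*,X)\le-\theta|\alpha|^2/16 .
\end{equation}
Put $f=\chi_1f_*$, so that $\|f_*\|_{H^2}+\|f\|_{H^2}\le C|\alpha|$. Let $U_s$ be given by \eqref{Us}, and set $z_s=\gamma U_s$ and $\mu(s)=(f,z_s)$. The fields $f$, $U_*$ and $U_s$ are linear in $\alpha$. We impose three groups of homogeneous linear conditions on $\alpha$, each containing at most $n/4$ conditions.

(I) The map $\alpha\mapsto y_f$ has Hilbert--Schmidt norm at most $CR$ with respect to $[\,\cdot\,]$. So at most $n/4$ of its singular values exceed a suitable $C$. We take $\alpha$ orthogonal to the corresponding directions. Then $[y_f]\le C|\alpha|$, and for $s,s'\ge s_0$
\begin{equation}\label{lip}
\|\nabla U_s\|\le Cs^{-1/2}|\alpha|,\qquad \|\nabla(U_s-U_{s'})\|\le C|s-s'|\,|\alpha| .
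\end{equation}

(II) For a square $q\subset Q$ of side $l$, the trace and Poincar\'e inequalities give
\begin{equation}\label{tp}
\|\gamma U-\operatorname{mean}_q\gamma U\|_q^2\le Cl\,\|\nabla U\|_{q\times(-l,0)}^2 .
\end{equation}
Tile $Q$ by squares whose side is comparable to a large constant, and require that $f$ have zero mean on each of them. Then $|\mu(s)|\le Cs^{-1/2}|\alpha|^2$. Fix $s_*>s_0$, $s_*\le C$, such that
\begin{equation}\label{top}
|\mu(s_*)|\le\theta|\alpha|^2/32 .
\end{equation}

(III) Let $s_0<s_1<\dots<s_J=s_*$ be equally spaced. For each of the $J+2$ fields $U\in\{U_*,U_{s_0},\dots,U_{s_J}\}$, with trace $z$, we require the following.
\begin{itemize}
\item[(i)] $z$ has zero mean on each square of a tiling of $Q$ with side comparable to $C\sqrt J$. By \eqref{tp}, $\|z\|^2\le C\sqrt J\|\nabla U\|^2$. The same bound holds for the difference of two of these fields.
\item[(ii)] $U$ has zero mean on each cube of a tiling of $D$ with side comparable to $\sqrt R$. Then $\|U\|_D\le C\sqrt R\,\|\nabla U\|$.
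\item[(iii)] $\int_Q\chi z=0$ for $\chi\in\{\chi_1,\chi_2,\omega^2\}$.
\item[(iv)] The function $\varphi=\omega z^3$ satisfies linear conditions which guarantee
\begin{equation}\label{clr}
\int|N||\nabla\varphi|^2+\big(|N|+|\nabla w|^2\big)\varphi^2\le\tfrac12\|\nabla^2\varphi\|^2+C_J\|\varphi\|^2 .
\end{equation}
\end{itemize}
To describe (iv), let $\lambda$ be the measure with density $|N|^2+|\nabla w|^2$ on $Q$. Tile the plane by squares of side $l_0\le1$. Divide a square $q$ of side $l$ into four whenever $l^2\lambda(q)>\sigma^2$, and repeat. At most $\sigma^{-2}4^{-k}l_0^2M_0R^2$ squares of generation $k$ are divided. On every final square produced by a division we require that $\varphi$ and $\nabla\varphi$ have zero mean. These are at most $C\sigma^{-2}l_0^2R^2$ conditions. On every final square the Sobolev and Poincar\'e inequalities give
\[
l^{-1}\|\nabla\varphi\|_{L_4(q)}^2+l^{-2}\sup_q\varphi^2\le C_0\int_q\big(|\nabla^2\varphi|^2+l_0^{-4}\varphi^2\big),
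\]
with an absolute constant $C_0$. Since $\lambda(q)\le\sigma^2l^{-2}$, H\"older's inequality yields \eqref{clr} for a small absolute $\sigma$.

Take the constant in (i) large, and take $l_0$ small depending on $J$. Then (i) and (iv) contain at most $n/8$ conditions for all $J+2$ fields together. Items (ii) and (iii) contain $O(JR^{3/2})$ conditions, which is less than $n/8$ for large $R$. Thus some $\alpha$ with $|\alpha|=1$ satisfies (I)--(III), and we fix it.

\smallskip\noindent
\emph{Step 3. Bounds independent of $R$.}
Let $U$ and $U'$ be two of the $J+2$ fields, with traces $z,z'$. Say $U$ solves $P(s,g)$ and $U'$ solves $P(s',g')$. Let $\chi$ be one of the cutoffs in (iii). By (iii), the function $\nabla\chi\cdot U'$ has zero mean in $D$. By (S3) and (ii) it equals $\di\Psi$ with $\|\nabla\Psi\|\le CR^{-1/2}$. Testing \eqref{P} with $\chi U'-\Psi$ gives
\begin{equation}\label{tested}
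\kappa s^2(z,\chi z')+s\,a_\chi(U,U')+\cH(z,\chi z')=(g,\chi z')+O(R^{-1/2}),
\end{equation}
where $a_\chi(U,U')=2\nu\int_D\chi\,e(U):e(U')$.

Taking $U'=U$ and $\chi=\omega^2$ we get $\cH(z,\omega^2z)\le C_J$. Put $A_1=\nabla\omega\odot(\bar z+z^3\nabla w)$ and $A_2=2\nabla\omega\cdot\nabla z^3+z^3\Delta\omega$. Direct computation gives
\begin{multline}\label{ims}
\cH(\omega z,\omega z)=\cH(z,\omega^2z)\\
+\int\Big[\cC A_1:A_1+(z^3)^2N\nabla\omega\cdot\nabla\omega+A_2^2-2|\nabla\omega|^2z^3\Delta z^3\Big].
\end{multline}
Let $I_0=(\|\nabla^2\varphi\|+\|z\|)\|z\|$. We have $|\nabla\omega|^2\le CR^{-2}\omega$ and $|\nabla^2\omega|\le CR^{-2}$. Integration by parts and the product rule give
\begin{gather*}
\int\omega|\nabla z^3|^2\le C\big(\|\omega\nabla^2z^3\|+\|z\|\big)\|z\|,\\
\|\omega\nabla^2z^3\|\le\|\nabla^2\varphi\|+C\|\omega^{1/2}\nabla z^3\|+C\|z\| .
\end{gather*}
Hence $\int\omega|\nabla z^3|^2+\|\omega\nabla^2z^3\|\|z\|\le CI_0$, and so
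\[
\sup\omega(z^3)^2\le\big\|\nabla^2\big(\omega(z^3)^2\big)\big\|_{L_1}\le CI_0 .
\]
Since $R^{-2}\int_Q(|N|+|\nabla w|^2)\le C$, the integral in \eqref{ims} is at most $CI_0$. We absorb the term with $N$ on the left of \eqref{ims} by \eqref{clr}. Using Young's inequality and (i), we obtain
\begin{equation}\label{cacc}
\|z\|^2+\|\ell(\omega z)\|^2+\|\varphi\|_{H^2}^2+\int|N||\nabla\varphi|^2+\big(|N|+|\nabla w|^2\big)\varphi^2\le C_J .
\end{equation}

\noindent
\emph{Step 4. Reciprocity.}
Let $\chi\in\{\chi_1,\chi_2\}$, so that $\omega=1$ on its support. The integrand of $\cH(z,\chi z')$ is an expression symmetric in $z,z'$ plus
\[
\cC\ell(z):\nabla\chi\odot(\bar z'+z'^3\nabla w)+z'^3N\nabla z^3\cdot\nabla\chi
+\Delta z^3(2\nabla\chi\cdot\nabla z'^3+z'^3\Delta\chi).
\]
By \eqref{cacc} the integral of these terms is at most $C_J/R$ in absolute value. Exchange $U$ and $U'$ in \eqref{tested} and subtract. This gives
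\begin{equation}\label{recip}
\big|(g,\chi z')-(g',\chi z)-\kappa(s^2-s'^2)(z,\chi z')-(s-s')a_\chi(U,U')\big|\le C_JR^{-1/2}.
\end{equation}
First take $U=U_{s_0}$, $U'=U_*$ and $\chi=\chi_1$. Since $\chi_1=1$ on the support of $X$, \eqref{neg} yields
\[
\mu(s_0)\le-\theta/16+C_JR^{-1/2}.
\]
Next take $U=U_{s_k}$, $U'=U_{s_{k+1}}$ and $\chi=\chi_2$. Every nonnegative symmetric form satisfies $\mathsf b(x,x')\ge-\frac14\mathsf b(x-x',x-x')$. With \eqref{lip} and (i) this gives
\[
\mu(s_{k+1})-\mu(s_k)\le CJ^{-1}\cdot\sqrt J\,J^{-2}+C_JR^{-1/2}.
\]
Summing over $k$, we find $\mu(s_*)\le-\theta/16+CJ^{-3/2}+C_JR^{-1/2}$. If we choose first $J$ and then $R$ large, this contradicts \eqref{top}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{s:proof}

Steps 1--3 show that compression disappears. Steps 4--6 identify the limit.

\smallskip\noindent
\emph{Step 1. Rescaling.}
Fix $R$, a time $t_0\ge h$ and a point $x_0\in\Om$ with $x_0+hQ\Subset\Om$ and $x_0+hD\subset\cO$. For $t\ge-1$ let
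\[
(\bv,\ \mathbf u,\ \bN,\ \mathbf G)(t,\xi)=(v,\ h^{-1}u,\ N,\ G)(t_0+ht,\,x_0+h\xi),\qquad \mathbf u=(\bar{\mathbf u};\bw).
\]
Let $\beta(t,\xi)=[B_h(t_0+ht)-B_h(t_0)](x_0+h\xi)$, and evaluate $K$ at $x_0+h\xi$. Let $\psi$ be a test field, where for the moment only $b^3$ is required to have zero mean. Then \eqref{weak}, divided by $h^2$, becomes
\begin{multline}\label{scaled}
\kappa\,d\big[h(\bv,\psi)_D+(\gamma\bv,b)\big]+\big[a(\bv,\psi)+\pi(t)[b]\big]dt\\
=\big[h(\mathbf G_{sh},b)+h^2(\mathbf G_f,\psi)_D\big]dt+(d\beta,b),
\end{multline}
where
\[
\pi(t)[b]=\int_Q\bN:\big(e(\bar b)+hb^3K+\nabla\bw\otimes\nabla b^3\big)+\Delta\bw\,\Delta b^3 .
\]
Fix $\varrho\in C_0^\infty(-1,0)$ with $\int\varrho=1$, and define
\begin{align*}
\fe(t)&=\int_Q\big(|\bN|^2+|h\bw|^2+|\nabla\bw|^2+|\nabla^2\bw|^2\big),\\
\mathfrak d(t)&=h^{-1}\|\nabla\bv\|_D^2+\|\gamma\bv\|_Q^2+\|\mathbf G_{sh}\|_Q^2+h\|\mathbf G_f\|_D^2,\\
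\cA&=R^{-2}\Big[\fe(0)+h^{-1}\Big\|\int\varrho\,d\beta\Big\|_Q^2+\int_{-1}^\infty(\fe+\mathfrak d)(2+t)^{-3}dt\Big].
\end{align*}
Note that $\int\|\nabla\bv\|_D^2\,dx_0\le64R^2h\|\nabla v\|_\cO^2$. The other terms are averaged in the same way. By \eqref{apriori} and \eqref{Bsmall},
\begin{equation}\label{Aavg}
\int_h^T\!\!\int\E\,\cA\;dx_0\,dt_0\le C_T ,
\end{equation}
with $C_T$ independent of $h$ and $R$. The local mean stress $N^\sharp(t_0,x_0)=\int\vartheta_R\bN(0)$ satisfies $|N^\sharp|^2\le C\cA$. We write $\bP_0$ and $\E_0$ for the conditional law and expectation given $\mathcal F_{t_0}$.

\smallskip\noindent
\emph{Step 2. Construction of a response.}
Let $\Om_n=\{x_0\in\Om:\operatorname{dist}(x_0,\partial\Om)\ge1/n\}$, and let $R=R_n=R(n^2,1/n)$ be given by Proposition~\ref{pr:det}.

\begin{lemma}\label{le:key}
For each $n$ there is $h_n>0$ with the following property. If $h\le h_n$, $1/n\le\delta\le\kappa\le1$, $t_0\ge h$ and $x_0\in\Om_n$, then every weak solution, with any data and loads, satisfies
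\[
N^\sharp(t_0,x_0)\ge-I/n\quad\text{almost surely on }\{\E_0\cA\le n\}.
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence $h\to0$, with corresponding parameters, solutions, base points and histories up to time $t_0$, for which $\E_0\cA\le n$ and the inequality fails. We work under $\bP_0$. Then all quantities with $t\le0$ are deterministic, and the increments of $\mathsf W$ after $t_0$ still form a Wiener process. We pass to subsequences without comment. Constants may depend on $n$ and on the test field.

Let $z(t)=\mathbf u(t)-\mathbf u(0)=\int_0^t\gamma\bv$. Let $z^\circ$ and $\bv^\circ$ be obtained from $z$ and $\bv$ by subtracting the means over $Q$ of $z$ and $\gamma\bv$. On an event $\{\cA\le M_1\}$ we have
\begin{equation}\label{interp}
\|z\|\lesssim1,\quad \|z^\circ\|_{H^{1/2}}\lesssim h^{1/2},\quad
\|z^{\circ3}\|_{H^r}\lesssim h^{\frac{2-r}3}(1+\fe(t))^{\frac{2r-1}6}
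\end{equation}
for $\frac12\le r\le2$. Here $\lesssim$ hides a constant depending on $M_1$ and a fixed power of $2+t$. The first two bounds come from $\mathfrak d$, and the third follows by interpolation. For $t\le0$ they hold with deterministic constants.

\emph{The limit equilibrium.} We may assume that $\bN(0)\rightharpoonup N$ in $L_2$ and that $\bw(0)\rightharpoonup w$ in $H^2$ modulo constants. The term $h\bw(0)K$ tends to a constant matrix, which is the symmetric gradient of a linear map. By Korn's inequality, $N=\cC(e(\bar u)+\frac12\nabla w\otimes\nabla w)$ for some $\bar u\in H^1(Q)^2$.

Let $\ell_h$ be $\ell$ with $\bw(0)$ in place of $w$. Then
\begin{equation}\label{dN}
\bN(t)-\bN(0)=\cC\big(\ell_h(z)+\tfrac12\nabla z^3\otimes\nabla z^3+hz^3K\big).
\end{equation}
By \eqref{interp}, the past average $\overline\bN=\int\varrho\,\bN\,dt$ also converges weakly to $N$, and $\int\varrho\,\bN\nabla\bw\,dt\to N\nabla w$ in distributions. Multiply \eqref{scaled} by $\varrho$ and integrate. For $b$ supported in a fixed compact subset of $Q$, with $\int b^3=0$, we get
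\[
\int\varrho\,\pi(t)[b]\,dt=(c_h,b)+O(h^{1/2})\|b\|_{H^{1/2}} .
\]
The constant vectors $c_h=\kappa\int\varrho'\operatorname{mean}_Q\gamma\bv\,dt$ are bounded. Hence $(N,w)$ is a local equilibrium, and $\di\overline\bN\to\di N$ strongly in $H^{-1/2}_{loc}$.

Let $\cH_h$ be the form \eqref{hess} with coefficients $\overline\bN$ and $\bw(0)$. For $b\in C_0^\infty(Q)^3$,
\[
\cH_hb=\Big(-\di\cC\ell_h(b);\ \Delta^2b^3-\di\big(\cC\ell_h(b)\nabla\bw(0)\big)-\overline\bN:\nabla^2b^3-\di\overline\bN\cdot\nabla b^3\Big).
\]
The fields $\ell_h(b)$ and $\cC\ell_h(b)\nabla\bw(0)$ are bounded in $W^{1,3/2}$, which embeds compactly in $H^{1/2}$. Therefore
\begin{equation}\label{Hconv}
\cH_hb\to\cH b\quad\text{strongly in }H^{-1/2}(\R^2).
\end{equation}

\emph{Linearization.} We have $\pi(t)[b]-\pi(0)[b]=\cH_h(z,b)+r(t)$, where
\begin{multline*}
r(t)=\int\cC\big(\tfrac12\nabla z^3\otimes\nabla z^3+hz^3K\big):\ell_h(b)\\
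+\int(\bN(t)-\overline\bN):\nabla z^3\otimes\nabla b^3+h\int(\bN(t)-\bN(0)):Kb^3 .
\end{multline*}
In the middle integral insert \eqref{dN}, both at time $t$ and at the past times which define $\overline\bN$. All terms with an explicit factor $h$ are $\lesssim h(1+\fe)$. The others are bounded by expressions of the three types
\[
\big(1+\|\nabla\bw(0)\|_{L_{10}}\big)\|\nabla z^3\|_{L_{20/9}}^2,\qquad
\|\nabla z^3\|_{L_3}^3,\qquad \|z^\circ\|_{H^{1/2}}\|z^{\circ3}\|_{H^{3/2}},
\]
in which some factors may be taken at a past time and averaged. We apply \eqref{interp} with the exponents $11/10$, $4/3$ and $3/2$, respectively. This gives
\begin{equation}\label{rem}
|r(t)|\lesssim h^{3/5}(1+\fe(t))\quad\text{on }\{\cA\le M_1\}.
\end{equation}
The point is that $3/5>1/2$, while the noise has size $h^{1/2}$.

\emph{Correlation with the noise.} Fix $s>0$ and a test field, now with $\int b=0$. Let $\hat\bv=\int_0^\infty e^{-st}\bv^\circ dt$. Multiply \eqref{scaled} by $h^{-1/2}e^{-st}$ and integrate over $t>0$. Constant vectors are annihilated by $(\cdot,b)$, by $a$ and by $\cH_h$. We obtain
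\begin{multline}\label{lap}
h^{-1/2}\big[\kappa s(\gamma\hat\bv,b)+a(\hat\bv,\psi)+s^{-1}(\gamma\hat\bv,\cH_hb)\big]+r_h+k_h\\
=h^{-1/2}\int_0^\infty e^{-st}(d\beta,b).
\end{multline}
Here $k_h$ collects the terms at $t=0$ and is deterministic. The variable $r_h$ collects $r(t)$, the fluid inertia and the loads. Since $\bP_0(\cA>M_1)\le n/M_1$, \eqref{rem} shows that $r_h\to0$ in $\bP_0$-probability.

The first term and the right-hand side of \eqref{lap} are bounded in $L_2(\bP_0)$, and hence so is $r_h+k_h$. As $r_h\to0$ in probability, the numbers $k_h$ are bounded. Thus $r_h$ itself is bounded in $L_2(\bP_0)$.

For $f\in H^2_0(Q)^3$ put $f_h=f((\cdot-x_0)/h)$ and
\[
\Gamma_f=h^{-3/2}\int_{t_0}^\infty e^{-(t-t_0)/h}\big((1+h^2A)f_h,\,d\mathsf W(t)\big).
\]
These variables are centred and Gaussian. By It\^o's isometry and \eqref{noise},
\[
\E_0\Gamma_f^2=\tfrac12\|(1-\Delta)f\|^2,\qquad
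\E_0\Big[\Gamma_f\int_0^\infty e^{-st}(d\beta,b)\Big]=\frac{\sqrt{\delta h}}{s+1}(f,b).
\]
Define $y_f^h(t)=(\delta h)^{-1/2}\E_0[\Gamma_f\bv^\circ(t)]$. For an orthonormal basis $(f_i)$ the variables $\sqrt2\,\Gamma_{f_i}$ are orthonormal. Bessel's inequality gives
\[
\sum_i[y_{f_i}^h]^2\le(\delta h)^{-1}\E_0[\bv]^2\le n^2R^2 .
\]
The traces of the $y_f^h$ have zero mean. So these maps converge weakly to a map $f\mapsto y_f$ with the same bound.

Now multiply \eqref{lap} by $\delta^{-1/2}\Gamma_f$ and apply $\E_0$. The term $k_h$ drops out, and $\E_0(r_h\Gamma_f)\to0$ by uniform integrability. By \eqref{Hconv}, the Laplace transform $\hat y$ of $y_f$ satisfies
\[
\kappa s(\gamma\hat y,b)+a(\hat y,\psi)+s^{-1}(\gamma\hat y,\cH b)=(f,b)/(s+1),
\]
with the limiting value of $\kappa$. This is \eqref{Us}. Hence $(N,w)$ has a response of size $n^2$.

The argument of Proposition~\ref{pr:det} uses only the non-strict inequality $\int\vartheta_RN\tau\cdot\tau\le-\theta$, so it excludes this inequality for $\theta=1/n$. But it holds for some unit vector $\tau$, because $N^\sharp\to\int\vartheta_RN$. This contradiction proves the lemma.
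\end{proof}

\noindent
\emph{Step 3. Disappearance of compression.}
We may assume that $h_n$ decreases to zero and that $R_nh_n\to0$. Put
\[
n(h)=\max\{n:h\le h_n\},\qquad\delta_*(h)=1/n(h),
\]
and $\delta_*=1$ for $h>h_1$. For the solutions in the theorem, take $n=n(h)$ and $R=R_n$. Let $d_h$ be the integral over $(h,T)\times\Om_n$ of the negative part of the least eigenvalue of $N_h^\sharp$. By Lemma~\ref{le:key} and the Cauchy--Schwarz and Markov inequalities, the expectation of the integrand is at most $n^{-1}+Cn^{-1/2}\E\cA$. So \eqref{Aavg} gives
\begin{equation}\label{defect}
\E\,d_h\le C_T\,n(h)^{-1/2}\to0 .
\end{equation}

\noindent
\emph{Step 4. Work of a nonnegative stress.}
In the limit $e(\bar u)$ is only a measure. The next lemma replaces the use of $u$ as a test function.

\begin{lemma}\label{le:pair}
Let $(v;u;N)$ satisfy Definition~\ref{de:tf} except possibly (c). Let $u'=(\bar u';w')\in H^1(0,T;Y)$ with $w'\in L_\infty(0,T;H^1_0)$, and let $\Sigma\in L_2(0,T;L_2)$. Assume that $M'=\Sigma-\eps(u')\ge0$, and let $M'_a$ be the absolutely continuous part of $M'$. Then
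\begin{gather}
F[\eta(\bar u';0)]+\iint\eta N:\big(w'K+\tfrac12\nabla w'\otimes\nabla w'+M_a'\big)\le\iint\eta N:\Sigma,\label{p1}\\
F[\eta(0;w')]=\iint\eta N:\big(w'K+\nabla w\otimes\nabla w'\big).\label{p2}
\end{gather}
If (c) holds as well, then
\begin{equation}\label{sub}
F[\eta(u'-u)]\le\iint\eta N:(\Sigma-\cC^{-1}N).
\end{equation}
\end{lemma}

\begin{proof}
Choose a finite smooth partition of unity $(\chi_i)$ near $\overline\Om$. Choose nonnegative mollifiers $\phi_{i,\sigma}$ of scale $\sigma$, shifted inwards, so that $u'_\sigma=\sum_i\chi_i(\phi_{i,\sigma}*u')$ has compact support in $\Om$. Then $u'_\sigma\to u'$ in $H^1(0,T;H^{1/2}(\R^2))$.

Test (a) with $L(\eta\bar u'_\sigma;0)$. The terms containing $\nabla\chi_i$ cancel in the limit, since $\sum\nabla\chi_i=0$ on $\Om$. Hence
\[
\sum_i\iint\eta\chi_iN:\phi_{i,\sigma}*\big(\tfrac12\nabla w'\otimes\nabla w'+M'\big)\to
\iint\eta N:(\Sigma-w'K)-F[\eta(\bar u';0)].
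\]
The integrands on the left are nonnegative, so Fatou's lemma gives \eqref{p1}.

By Jensen's inequality, $(\eta\chi_iN)^{1/2}\nabla(\phi_{i,\sigma}*w')$ is bounded in $L_2$. It converges almost everywhere, and hence weakly, to $(\eta\chi_iN)^{1/2}\nabla w'$. Taking $u'=u$ in \eqref{p1} shows that $(\eta N)^{1/2}\nabla w\in L_2$. Consequently $\eta N\nabla w\in L_2(0,T;L_{4/3})$.

Now test (a) with $L(0;\eta w'_\sigma)$, after correcting the mean by a vanishing multiple of a fixed function in $C_0^\infty(\Om)$. The terms with $\chi_i$ converge by the weak convergence just proved. The terms with $\nabla\chi_i$ cancel in the limit, because $\phi_{i,\sigma}*w'\to w'$ in $L_2(0,T;L_4)$. This proves \eqref{p2}.

Finally add \eqref{p1} and \eqref{p2}, and subtract (c) and \eqref{p2} for $u$. The gradient terms combine to $-\frac12\iint\eta N\nabla(w-w')\cdot\nabla(w-w')\le0$. This gives \eqref{sub}.
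\end{proof}

\noindent
\emph{Step 5. Limit transition.}
Consider a sequence of sample paths satisfying \eqref{weak}, such that
\begin{equation}\label{paths}
\sup_{[0,T]}\cE_h+\int_0^Ta(v_h,v_h)\le C,\qquad \|B_h\|_{L_2(0,T;H^{-1/4})}+d_h\to0 .
\end{equation}
We show that a subsequence converges to an element of $\cS$ in the sense of \eqref{conv}. Let $F_h$ be $F$ built from $v_h,v_0^h,\kappa_h$. By mollification in time, \eqref{weak} gives
\begin{equation}\label{weakT}
\int_0^T\Pi_h'(u_h)[b]\,dt=F_h(\psi)-\int_0^T(B_h,b_t)\,dt
\end{equation}
for $\psi\in H^1(0,T;V)$ with $\psi(T)=0$ and $b=\gamma\psi\in L_2(0,T;W)$. The last term tends to zero uniformly for $b$ in bounded subsets of $H^1(0,T;Y)$.

By \eqref{paths} and Lemma~\ref{le:coer} we may assume that $v_h\rightharpoonup v$ in $L_2(0,T;V)$, and that $(N_h,\nabla w_h)\rightharpoonup(N,\nabla w)$ $*$-weakly in $L_\infty(0,T;L_2)$. Then $u_h\rightharpoonup u$ in $H^1(0,T;Y)$ and $u_h\to u$ in $C([0,T];L_2)$. By interpolation, $w_h\to w$ in $C([0,T];H^{1/2}(\R^2))$.

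The averages $N_h^\sharp$ also converge weakly to $N$, so $d_h\to0$ implies $N\ge0$. Every weak limit of $\nabla w_h\otimes\nabla w_h$ dominates $\nabla w\otimes\nabla w$. Thus (b) holds.

If $\kappa>0$, then $v_h\to v$ strongly in $L_2(0,T;H)$. To see this, let $V_1=\{\psi\in V:\gamma\psi\in H^3_0\}$, which is dense in $V$. The functionals $\kappa_hm(v_h,\cdot)-(B_h,\gamma\,\cdot)$ have time derivatives bounded in $L_2(0,T;V_1')$. Both $H$ and $H^{-1/4}$ map compactly into $V_1'$, so these functionals are precompact in $L_2(0,T;V_1')$ by \cite{Sim}. Since $B_h\to0$, the same is true of $v_h$. Ehrling's inequality for $V\Subset H\subset V_1'$ gives the claim.

If $\kappa=0$, all inertial terms in $F_h$ tend to zero. In both cases, for $b_h(T)=0$,
\begin{equation}\label{Fconv}
F_h[b_h]\to F[b]\quad\text{if }b_h\rightharpoonup b\text{ in }H^1(0,T;Y)\text{ and }b_h\to b\text{ in }C([0,T];Y).
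\end{equation}

To prove (a) we only have to identify the limit of $N_h\nabla w_h$. Let $b$ be as in (a). By \eqref{weakT},
\begin{align*}
\iint N_h\nabla w_h\cdot\nabla b^3&=\iint N_h:e(w_h\nabla b^3)-\iint w_hN_h:\nabla^2b^3\\
&=F_h[(w_h\nabla b^3;0)]-\iint w_hN_h:\nabla^2b^3+o(1).
\end{align*}
By \eqref{Fconv} this tends to $F[(w\nabla b^3;0)]-\iint wN:\nabla^2b^3$. Using the fixed trace $(w\nabla b^3;0)$ in \eqref{weakT} shows that $F[(w\nabla b^3;0)]=\iint N:e(w\nabla b^3)$. Hence the limit is $\iint N\nabla w\cdot\nabla b^3$, and (a) follows.

Next take $\psi=L(2\eta\bar u_h;\eta w_h)$ in \eqref{weakT}:
\[
\iint\eta\big(2|N_h|_*^2+h^2|\Delta w_h|^2\big)=2F_h[\eta u_h]-F_h[\eta(0;w_h)]+\iint\eta w_hN_h:K+o(1).
\]
All terms on the right converge, except possibly the viscous term in $2F_h[\eta u_h]$. By (S1) that term equals $T|u_0^h|_Y^2-\int_0^T|u_h|_Y^2\,dt$. Its upper limit is at most the same expression for $u$. We apply \eqref{p2} and then \eqref{p1}, with $u'=u$ and $\Sigma=\cC^{-1}N$:
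\begin{align*}
&\limsup\iint\eta\Big(|N_h|_*^2+\frac{h^2}2|\Delta w_h|^2\Big)\\
&\qquad\le F[\eta(\bar u;0)]+\iint\eta N:\big(wK+\tfrac12\nabla w\otimes\nabla w\big)
\le\iint\eta\big(|N|_*^2-N:M_a\big).
\end{align*}
By weak lower semicontinuity, both inequalities are equalities and $N:M_a=0$. This proves (c). It also shows that $N_h\to N$ and $h\Delta w_h\to0$ strongly in $L_2$ with the weight $\eta$. The bound on $\cE_h$ allows us to remove the weight.

\smallskip\noindent
\emph{Step 6. Convergence in probability and uniqueness.}
Suppose that \eqref{conv} fails, with the convention $\inf\emptyset=\infty$. Then along a subsequence its left-hand side exceeds some $\epsilon>0$ with probability at least $\epsilon$. By \eqref{apriori}, \eqref{Bsmall} and \eqref{defect}, we can select from these events paths which satisfy \eqref{paths}. This contradicts Step 5.

If $\delta_h/\kappa_h\to0$, the last two terms of \eqref{energy} tend to zero in probability, uniformly on $[0,T]$. We add this requirement to the selection of paths. Then \eqref{energy0} follows by lower semicontinuity.

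Finally let $\kappa=0$, and let $(v_i;u_i;N_i)$, $i=1,2$, belong to $\cS$. Write \eqref{sub} for each solution, taking $(u',\Sigma)=(u_j,\cC^{-1}N_j)$ from the other one, and add. With $z=u_1-u_2$ we obtain
\[
\frac12\int_0^T|z|_Y^2\,dt=\int_0^T\eta\,a(v_1-v_2,Lz)\,dt\le-\iint\eta|N_1-N_2|_*^2 .
\]
Thus $u_1=u_2$ and $N_1=N_2$. The difference $v_1-v_2$ has zero trace and, by (a), solves the homogeneous stationary Stokes equations. Hence it vanishes. This completes the proof of Theorem~\ref{th:main}. \qed

\section{Long-time dynamics}\label{s:long}

Let $G_f=0$, and let $G_{sh}=g\in L_2(\Om)^3$ be independent of time. The potential energy
\[
\mathcal J_h(u)=\Pi_h(u)-(g,u)
\]
is not convex. Without noise, all its critical points on $W$ are stationary solutions, including the one in Remark~\ref{re:false}. The next theorem shows that in the presence of weak noise, those with energy above the minimum by a fixed amount cannot hold a thin shell.

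\begin{theorem}\label{th:long}
Under the hypotheses of Theorem~\ref{th:main}, let the loads be as above and let $\delta_h/\kappa_h\to0$. For every $\epsilon>0$ there is $T_\epsilon$ such that, for each $T\ge T_\epsilon$,
\[
\lim_{h\to0}\bP\Big\{\frac2{T^2}\int_0^T(T-t)\Big[\mathcal J_h(u_h(t))-\inf_W\mathcal J_h\Big]dt>\epsilon\Big\}=0 .
\]
\end{theorem}

\begin{proof}
For admissible pairs put $\mathcal J(u,\Sigma)=\frac12\int\cC\Sigma:\Sigma-(g,u)$. By Lemma~\ref{le:coer} its infimum $\mathcal J_*$ is finite. Since $(u,\eps(u))$ is admissible for $u\in W$, we have $\mathcal J_*\le\inf_W\mathcal J_h$ for every $h$. Fix an admissible pair with $\mathcal J(u',\Sigma)\le\mathcal J_*+\epsilon/3$.

Let $(v;u;N)$ be a tension field solution on $[0,T]$ which satisfies \eqref{energy0}. The work of the load is $(g,u(t)-u_0)$, and $(u(t),\cC^{-1}N(t))$ is admissible for almost all $t$. So Lemma~\ref{le:coer} bounds $\|N(t)\|$ and $\int_0^Ta(v,v)$ by a constant independent of $T$.

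Put $z=u-u'$. Since $\eta'=-1$ and $z_t=\gamma v$, (S1) gives
\begin{align*}
F[\eta z]-\int_0^T\eta(g,z)\,dt={}&\kappa Tm(v_0,Lz(0))+\kappa\int_0^Tm(v,\eta L\gamma v-Lz)\,dt\\
&+\frac T2|z(0)|_Y^2-\frac12\int_0^T|z|_Y^2\,dt .
\end{align*}
We have $|m(v,Lz)|\le\frac12|z|_Y^2+Ca(v,v)$ and $|m(v,L\gamma v)|\le Ca(v,v)$. Hence the right-hand side is at most $C(1+T)$, where $C$ depends on $u'$ but not on $T$.

Now apply \eqref{sub}, together with the inequality $N:(\Sigma-\cC^{-1}N)\le\frac12\cC\Sigma:\Sigma-\frac12|N|_*^2$. This gives
\[
\frac2{T^2}\int_0^T\eta\,\mathcal J(u,\cC^{-1}N)\,dt\le\mathcal J(u',\Sigma)+\frac{C(1+T)}{T^2}\le\mathcal J_*+\frac{2\epsilon}3
\]
for large $T$. The bound is uniform over all such solutions, and their stresses are uniformly bounded in $L_\infty(0,T;L_2)$. By the second assertion of Theorem~\ref{th:main}, the corresponding average of $\mathcal J_h(u_h)$ is therefore at most $\mathcal J_*+\epsilon$ with probability tending to one.
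\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM} H. Abels, M. G. Mora, S. M\"uller, The time-dependent von K\'arm\'an plate equation as a limit of 3d nonlinear elasticity, \emph{Calc. Var. Partial Differential Equations} \textbf{41} (2011), 241--259.

\bibitem{BBMN} G. Bellettini, L. Bertini, M. Mariani, M. Novaga, Convergence of the one-dimensional Cahn--Hilliard equation, \emph{SIAM J. Math. Anal.} \textbf{44} (2012), 3458--3480.

\bibitem{BS} M. Sh. Birman, M. Z. Solomyak, Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$, \emph{Mat. Sb.} \textbf{73} (1967), 331--355.

\bibitem{Bol} K. Bo{\l}botowski, Optimal design of plane elastic membranes using the convexified F\"oppl's model, arXiv:2308.00811.

\bibitem{CR} I. Chueshov, I. Ryzhkova, Unsteady interaction of a viscous fluid with an elastic shell modeled by full von Karman equations, \emph{J. Differential Equations} \textbf{254} (2013), 1833--1862; arXiv:1112.6094.

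\bibitem{CMM} S. Conti, F. Maggi, S. M\"uller, Rigorous derivation of F\"oppl's theory for clamped elastic membranes leads to relaxation, \emph{SIAM J. Math. Anal.} \textbf{38} (2006), 657--680.

\bibitem{DNV} J.-D. Deuschel, T. Nishikawa, Y. Vignaud, Hydrodynamic limit for the Ginzburg--Landau $\nabla\phi$ interface model with non-convex potential, arXiv:1703.06292.

\bibitem{Dra} A. Draux, M. Rizzo, D. Vella, V. D\'emery, F. Brau, P. Damman, Universal wrinkling dynamics of a sheet on viscous liquid, arXiv:2601.11682.

\bibitem{FG} F. Flandoli, D. Gatarek, Martingale and stationary solutions for stochastic Navier--Stokes equations, \emph{Probab. Theory Related Fields} \textbf{102} (1995), 367--391.

\bibitem{FS} T. Funaki, H. Spohn, Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model, \emph{Comm. Math. Phys.} \textbf{185} (1997), 1--36.

\bibitem{Gal} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, New York, 2011.

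\bibitem{GS} Th. Gallay, S. Slijep\v cevi\'c, Energy flow in extended gradient partial differential equations, \emph{J. Dynam. Differential Equations} \textbf{13} (2001), 757--789.

\bibitem{HS} R. Huang, Z. Suo, Wrinkling of a compressed elastic film on a viscous layer, \emph{J. Appl. Phys.} \textbf{91} (2002), 1135--1142.

\bibitem{KGV} O. Kodio, I. M. Griffiths, D. Vella, Lubricated wrinkles: imposed constraints affect the dynamics of wrinkle coarsening, arXiv:1609.04598.

\bibitem{Nov} E. A. Novikov, Functionals and the random-force method in turbulence theory, \emph{Soviet Phys. JETP} \textbf{20} (1965), 1290--1294.

\bibitem{Pip} A. C. Pipkin, The relaxed energy density for isotropic elastic membranes, \emph{IMA J. Appl. Math.} \textbf{36} (1986), 85--99.

\bibitem{SS} E. Sandier, S. Serfaty, Gamma-convergence of gradient flows with applications to Ginzburg--Landau, \emph{Comm. Pure Appl. Math.} \textbf{57} (2004), 1627--1672.

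\bibitem{Sim} J. Simon, Compact sets in the space $L^p(0,T;B)$, \emph{Ann. Mat. Pura Appl.} \textbf{146} (1987), 65--96.

\bibitem{Ste} D. J. Steigmann, Tension-field theory, \emph{Proc. Roy. Soc. London A} \textbf{429} (1990), 141--173.

\bibitem{TS} R. Temam, G. Strang, Functions of bounded deformation, \emph{Arch. Rational Mech. Anal.} \textbf{75} (1980), 7--21.

\end{thebibliography}
\end{document}
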